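\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\defc}{defc}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hle}{\sqsubseteq}
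\newcommand{\hge}{\sqsupseteq}

\begin{document}

\title[Monotone chain decompositions]{Monotone Chain Decompositions of
$q,t$-Catalan Numbers via Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 05A19, 06A07, 14C05}
\keywords{$q,t$-Catalan numbers, dinv statistic, triangular partitions,
chain decompositions, Sperner property, Hilbert schemes}

\begin{abstract}
The $q,t$-Catalan number of a triangle counts the partitions inside it by
area and dinv, and it is symmetric in $q$ and $t$. We show that this symmetry
is a property of an explicit partial order. For each slope we order the
partitions of a given deficit by comparing the heights of their cells, and we
prove that every triangle of that slope cuts out a Peck poset. Hence area and
dinv are exchanged by an involution that pairs only comparable partitions, and
opposite ranks are joined by disjoint saturated chains. For every linear
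extension of the order there is a decomposition into increasing symmetric
chains. In particular, the set of all partitions splits into infinite chains,
each of which is its own opposite in every triangle. We also show that dinv
governs the existence of disjoint chains in Young's lattice. The results hold
for all slopes, triangles and deficits. They follow from a Lefschetz theorem
for Nakajima's creation operator on open subsets of Hilbert schemes of points.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Delta_n$ be the staircase partition $(n-1,\ldots,2,1)$. By theorems of
Garsia and Haglund~\cite{GH} and Haiman~\cite{Hai}, the
\emph{$q,t$-Catalan number}
\[
 \sum_{\gamma\subseteq\Delta_n}q^{\binom n2-|\gamma|}\,t^{\dinv(\gamma)}
\]
is the character of a representation of $GL_2$. So each of its homogeneous
parts has a symmetric and unimodal coefficient sequence. These parts are
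indexed by the \emph{deficit} $|\gamma|-\dinv(\gamma)$. Symmetry persists when
$\Delta_n$ is replaced by the set of cells under an arbitrary
line~\cite{BHMPS,BM}, and unimodality is known for the rational Catalan
triangles~\cite{GL}.

Lee, Li and Loehr~\cite{LLL18} set out to explain the symmetry by arranging
all partitions of a given deficit into infinite chains that come in opposite
pairs. Han, Lee, Li and Loehr~\cite{HLLL} carried this out for deficits up to
$11$. The subject has since moved quickly. Hawkes~\cite{Haw} and Baek, Hwang,
La and Yang~\cite{BHLY} used the involution principle to construct bijections
exchanging area and dinv for every $n$. Steingr\'imsson~\cite{Ste} proposed
another such map. As reported in~\cite{Ste}, Gurung, Lee, Li and
Loehr~\cite{GLLL} have used opposite chains to obtain an involution computable
in polynomial time.

Here we ask how the partitions along a chain can be related to one another.
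The model is the set of partitions inside a rectangle. Stanley~\cite{Sta}
proved that under inclusion they form a \emph{Peck poset}: the rank numbers are
symmetric and unimodal, and no union of $r$ antichains is larger than the $r$
largest ranks together. For triangles with at most three rows there are
explicit chain constructions~\cite{LLL14,GHSR,LP}. We know of no analogue of
Stanley's theorem for general $q,t$-Catalan numbers, and of no monotonicity
statement for the bijections above. Inclusion itself is too restrictive,
already for $n=4$ (Example~\ref{ex:four}).

This paper proves such an analogue for every slope, every triangle and every
deficit. Write $\gamma\hle\delta$ if the cells of $\gamma$ can be sent
injectively to cells of $\delta$ so that none moves away from the hypotenuse.
This relation depends only on the slope. It contains inclusion, and it contains
the successor map $\nu$ of~\cite{LLL18}. Our results, stated precisely in
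Section~\ref{subsec:main}, are as follows.
\begin{itemize}
\item The partitions of a fixed deficit in a triangle form a Peck poset whose
covers are the relations $\gamma\hle\delta$ with $|\delta|=|\gamma|+1$. Area
and dinv are exchanged by an involution that pairs only comparable partitions
(Theorem~\ref{thm:peck}).
\item For each linear extension of this poset there is a decomposition into
increasing symmetric chains. One choice gives global chains that are all
self-opposite (Theorem~\ref{thm:scd}).
\item For $a\le b$, the partitions of area $a$ and dinv at least $b$ can be
brought to area $b$ along disjoint saturated chains of Young's lattice
(Theorem~\ref{thm:young}).
\end{itemize}

The proofs use the Hilbert scheme of points in the plane, where partitions
index cells and the deficit is the codimension. This interpretation goes back
to Haiman (see~\cite{LW}). Gorsky and Mazin~\cite{GM} related the cells indexed
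by partitions in a triangle to compactified Jacobians, and orders like $\hle$
were used by Yam\'eogo~\cite{Yam} and Evain~\cite{Ev} to study incidences of
cells. Our main step is Proposition~\ref{prop:onto}. On the union of the cells
whose partitions miss $a$ cells of the triangle, the tautological bundle has a
complement of rank $a$. Combined with the description of the cohomology ring by
Lehn and Sorger~\cite{LS}, this forces a specific power of Nakajima's operator
to be surjective. The passage from a Lefschetz operator to chains follows
Stanley~\cite{Sta}, and the use of Jordan types along a linear extension
follows Gansner~\cite{Gan}.

Our chains come from linear algebra, and we give no direct combinatorial rule
for them. We also do not prove that one symmetric chain decomposition works
for all linear extensions at once.

Section~\ref{sec:background} gives the definitions, the main theorems, and the
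facts that we quote. Section~\ref{sec:lefschetz} proves the Lefschetz theorem.
Section~\ref{sec:chains} constructs the chains.

\section{Background}\label{sec:background}

\subsection{Slopes, Triangles, and Partition Statistics}

We identify a partition $\gamma$ with its set of cells
$\{(i,j):i\ge1,\ 1\le j\le\gamma_i\}$. Its size is $|\gamma|$ and its number of
parts is $\ell(\gamma)$. A cell $c$ of $\gamma$ has $\arm(c)$ cells after it in
its row and $\leg(c)$ cells after it in its column.

Fix a \emph{slope} $\sigma$ for the whole paper. It is either a positive
irrational number, or a positive rational number plus a positive infinitesimal
$\epsilon$.
\begin{itemize}
\item The \emph{height} of a cell is $\hgt(i,j)=\sigma(i-1)+(j-1)$. Distinct
cells have distinct heights.
\item For $M\ge0$, the \emph{triangle} $\tau_M$ is the partition formed by the
$M$ cells of least height.
\item The statistic $\dinv(\gamma)$ counts the cells $c\in\gamma$ for which
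both
\begin{equation}\label{eq:weights}
 \arm(c)+1-\sigma\leg(c)\qquad\text{and}\qquad\sigma(\leg(c)+1)-\arm(c)
\end{equation}
are positive.
\item The \emph{deficit} is $\defc(\gamma)=|\gamma|-\dinv(\gamma)$, and
$\Def(k)$ is the set of all partitions of deficit $k$.
\item For $\gamma\subseteq\tau_M$, put $\area_M(\gamma)=M-|\gamma|$.
\end{itemize}
For a set $\calS$ of partitions, let
\[
 \Cat_{M,\calS}(q,t)=\sum_{\gamma\in\calS,\ \gamma\subseteq\tau_M}
 q^{\area_M(\gamma)}t^{\dinv(\gamma)}.
\]
We omit $\calS$ when it is the set of all partitions. Note that the subscript
is the number of cells of the triangle. The \emph{classical case} is
$\sigma=1+\epsilon$ and $M=\binom n2$. Then $\tau_M=\Delta_n$, and dinv counts
the cells with $\arm(c)-\leg(c)\in\{0,1\}$.

The only enumerative input we need is that area and dinv have the same mean:
\begin{equation}\label{eq:means}
 \sum_{\gamma\subseteq\tau_M}\area_M(\gamma)
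 =\sum_{\gamma\subseteq\tau_M}\dinv(\gamma).
\end{equation}
In the classical case this follows from the zeta map, a bijection on Dyck paths
that takes dinv to area~\cite[Theorem 3.15]{Hag}. In general it follows from
$\Cat_M(q,t)=\Cat_M(t,q)$, a consequence of the shuffle theorem for paths under
any line~\cite{BHMPS}; see also~\cite{BM}. (For fixed $M$, any slope can be
replaced by a nearby irrational one without changing $\tau_M$ or the statistics
of its subpartitions.)

\subsection{The Height Order}

For any cell $c$, let $N_c(\gamma)$ be the number of cells of $\gamma$ of
height at least $\hgt(c)$.

\begin{definition}
Write $\gamma\hle\delta$ if $N_c(\gamma)\le N_c(\delta)$ for every cell $c$.
Equivalently, some injection from the cells of $\gamma$ to those of $\delta$
weakly increases heights. Write $\gamma\lessdot\delta$ if
\[
 \gamma\hle\delta,\qquad|\delta|=|\gamma|+1,\qquad
 \dinv(\delta)=\dinv(\gamma)+1.
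\]
Give $\Def(k)$ the partial order generated by $\lessdot$. It is ranked by size.
Put
\[
 P(M,k)=\{\gamma\in\Def(k):\gamma\subseteq\tau_M\},
\]
and let $P(M,k)_s$ be the set of its elements of size $s$.
\end{definition}

If $\gamma\hle\delta\subseteq\tau_M$, then $\gamma\subseteq\tau_M$. So each
$P(M,k)$ is an order ideal of the single poset $\Def(k)$. An element of
$P(M,k)_s$ has area $M-s$ and dinv $s-k$. Exchanging area and dinv therefore
means exchanging the ranks $s$ and $M+k-s$.

\begin{example}\label{ex:four}
Take $\sigma=1+\epsilon$ and $\tau_6=\Delta_4$. The three nonempty posets
$P(6,k)$ are
\begin{align*}
 k=0:&\quad\emptyset\lessdot(1)\lessdot(2)\lessdot(21)\lessdot(31)
  \lessdot(32)\lessdot(321),\\
 k=1:&\quad(11)\lessdot(3)\lessdot(22)\lessdot(311),\\
 k=2:&\quad(111)\lessdot(211)\lessdot(221).
\end{align*}
For instance, $(3)$ has heights $2,1,0$, and $(22)$ has heights
$2+\epsilon,1+\epsilon,1,0$. Every bijection exchanging area and dinv must
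interchange these two partitions, although neither contains the other.
\end{example}

\begin{remark}
For $\gamma_1\le\ell(\gamma)+2$, the successor map of~\cite{LLL18} is
$\nu(\gamma)=(\ell(\gamma)+1,\gamma_1-1,\ldots,\gamma_{\ell(\gamma)}-1)$. When
$\sigma=1+\epsilon$, it adds one to both size and
dinv~\cite[Lemma 2.3]{LLL18}. Sending $(i,1)$ to $(1,i+1)$, and $(i,j)$ to
$(i+1,j-1)$ for $j>1$, increases heights. Hence $\gamma\lessdot\nu(\gamma)$.
\end{remark}

\subsection{The Main Theorems}\label{subsec:main}

\begin{theorem}\label{thm:peck}
Let $M,k\ge0$ and $P=P(M,k)$.
\begin{enumerate}
\item[(a)] If $s\le s'$ and $s+s'=M+k$, then $|P_s|=|P_{s'}|$, and there are
$|P_s|$ pairwise disjoint saturated chains from $P_s$ to $P_{s'}$.
\item[(b)] The poset $P$ is Peck.
\item[(c)] There is an involution $\iota$ on the partitions in $\tau_M$ that
exchanges $\area_M$ and $\dinv$, and satisfies $\gamma\hle\iota(\gamma)$
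whenever $\area_M(\gamma)\ge\dinv(\gamma)$.
\end{enumerate}
\end{theorem}

Call a sequence in $P(M,k)$ a \emph{symmetric chain} if its terms have sizes
$s,s+1,\ldots,M+k-s$ for some $s$. Its contribution to $\Cat_M(q,t)$ is the
Schur polynomial in $q,t$ of shape $(M-s,s-k)$.

\begin{theorem}\label{thm:scd}
\leavevmode
\begin{enumerate}
\item[(a)] For every linear extension $\prec$ of $P(M,k)$, the set $P(M,k)$ is
a disjoint union of symmetric chains that are increasing for $\prec$.
\item[(b)] The set of all partitions is a disjoint union of infinite sequences
$\C_\mu$, indexed by partitions $\mu$, with the following properties. The terms
of $\C_\mu$ have deficit $|\mu|$ and dinv values
$\ell(\mu),\ell(\mu)+1,\ldots$. For every $M$, the terms contained in $\tau_M$
form an initial segment of $\C_\mu$ that is empty or a symmetric chain. In
particular,
\[
 \Cat_{M,\C_\mu}(q,t)=\Cat_{M,\C_\mu}(t,q)\qquad\text{for all $M$ and $\mu$}.
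\]
\end{enumerate}
\end{theorem}

For $\sigma=1+\epsilon$, part (b) gives conditions (a)--(d) and (g)
of~\cite[Conjecture 2.2]{HLLL} with $\mu^*=\mu$ for every $\mu$. In addition,
the minimum triangle size never decreases along a chain. These chains are not
closed under $\nu$ (Example~\ref{ex:two}), so they are different from the
chains sought in that conjecture.

The third theorem concerns inclusion.

\begin{theorem}\label{thm:young}
Let $0\le a\le b\le M$. The partitions $\gamma\subseteq\tau_M$ with
$\area_M(\gamma)=a$ and $\dinv(\gamma)\ge b$ are the largest elements of
pairwise disjoint saturated chains of Young's lattice whose smallest elements
have area $b$.
\end{theorem}

For example, let $D$ be the least total degree of a term of $\Cat_M(q,t)$. If
$a\le D/2$, then the theorem joins \emph{all} partitions of area $a$ disjointly
to partitions of area $D-a$.

\subsection{Hilbert Schemes of Points}\label{subsec:hilb}

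Let $X_s$ be the Hilbert scheme of ideals $I\subseteq R=\CC[x,y]$ of colength
$s$. It is smooth of dimension $2s$. The \emph{tautological bundle} $B$ on $X_s$
has fiber $R/I$. All cohomology has rational coefficients.

Identify the cell $(i,j)$ with the monomial $x^{j-1}y^{i-1}$. Height then
defines a monomial order. The monomials that are not the highest monomial of
any element of $I$ form a partition $\gamma(I)$ of $s$. Put
$Z_\gamma=\{I:\gamma(I)=\gamma\}$. We quote three facts.

\medskip\noindent\textbf{(H1) Cells} \cite{ES87,Nak,LW}.
\emph{Each $Z_\gamma$ is a locally closed affine space of codimension
$\defc(\gamma)$ in $X_{|\gamma|}$.}

\smallskip
We recall the reason, to fix conventions. Let $T=\CC^*$ scale $x$ and $y$ with
weights whose ratio is generic and sufficiently close to $\sigma$. Its fixed
points on $X_s$ are the monomial ideals, and the $Z_\gamma$ are their
attracting sets. Up to a common factor and this approximation, the tangent
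weights at the fixed point $\gamma$ are the numbers~\eqref{eq:weights} for
$c\in\gamma$. The two numbers for one cell have positive sum. So exactly
$|\gamma|+\dinv(\gamma)$ weights are positive.

\medskip\noindent\textbf{(H2) Nakajima's operator} \cite{Che,Nak}.
\emph{The nested Hilbert scheme
$\{(I,J)\in X_s\times X_{s+1}:J\subset I\}$ is smooth of dimension $2s+2$. If
$f$ and $g$ are its projections to $X_s$ and $X_{s+1}$, then $g$ is proper. We
obtain maps
\[
 U=g_*f^*:H^{2k}(X_s)\longrightarrow H^{2k}(X_{s+1}).
\]
The Nakajima classes $\mathfrak q_\lambda\in H^{2(s-\ell(\lambda))}(X_s)$, for
partitions $\lambda$ of $s$, form a basis of $H^*(X_s)$. The class
$U\mathfrak q_\lambda$ is a nonzero multiple of
$\mathfrak q_{\lambda\cup(1)}$.}

\medskip
Define the \emph{degree} of $w\in S_s$ to be $s$ minus its number of cycles.
Let $G_s$ be the associated graded algebra of $\Q[S_s]$. In it, the product of
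$v$ and $w$ is $vw$ if the degrees add, and zero otherwise.

\medskip\noindent\textbf{(H3) The cohomology ring} \cite{ES93,Leh,LS}.
\emph{The ring $H^*(X_s)$ is generated by the Chern classes of $B$. It is
isomorphic to the subalgebra of $G_s$ spanned by the conjugacy class sums. The
isomorphism takes $\mathfrak q_\lambda$ to a nonzero multiple of the class sum
of cycle type $\lambda$. It takes $(-1)^jc_j(B)$ to the sum of all permutations
of degree $j$.}

\section{A Lefschetz Theorem for Triangles}\label{sec:lefschetz}

We first show that $U$ respects the order on $\Def(k)$. We then prove that
suitable powers of $U$ are surjective, and use~\eqref{eq:means} to see that they
are bijective.

\subsection{The Matrix of $U$}

\begin{lemma}\label{lem:closed}
For every partition $\gamma$ and every $s$, the set
$\{I\in X_s:\gamma(I)\hge\gamma\}$ is closed.
\end{lemma}
\begin{proof}
Fix a cell $c$, and let $R_c$ be the span of the monomials of height less than
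$\hgt(c)$. Reduction by a Gr\"obner basis does not increase heights. So the
image of $R_c$ in $R/I$ has dimension $s-N_c(\gamma(I))$. This is the rank at
$I$ of a map of vector bundles, so the condition
$N_c(\gamma(I))\ge N_c(\gamma)$ is closed. Intersect over all $c$.
\end{proof}

By the lemma and (H1), the $Z_\gamma$ form an affine paving of $X_s$. Hence the
classes
\[
 e_\gamma=[\,\overline{Z_\gamma}\,]\in H^{2\defc(\gamma)}(X_s),\qquad|\gamma|=s,
\]
form a basis of $H^*(X_s)$. Let
\[
 X_s^M=\{I\in X_s:\gamma(I)\subseteq\tau_M\}.
\]
Since $\tau_M$ is an initial segment of the monomial order, $X_s^M$ is the open
set where the monomials of $\tau_M$ span $R/I$. It inherits an affine paving.
The restrictions of the $e_\gamma$ with $\gamma\subseteq\tau_M$ form a basis of
$H^*(X_s^M)$, and the other $e_\gamma$ restrict to zero.

\begin{lemma}\label{lem:support}
The class $Ue_\gamma$ is a linear combination of the $e_\delta$ with
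$\gamma\lessdot\delta$.
\end{lemma}
\begin{proof}
Let $s=|\gamma|$. Let $O\subseteq X_s$ and $O'\subseteq X_{s+1}$ be the
complements of the closed sets in Lemma~\ref{lem:closed}. Then $e_\gamma$
restricts to zero on $O$. If $J\subset I$, then $\gamma(I)\subset\gamma(J)$, so
$\gamma(I)\hge\gamma$ implies $\gamma(J)\hge\gamma$. This means that
$g^{-1}(O')\subseteq f^{-1}(O)$. Proper pushforward commutes with restriction to
open sets, so $Ue_\gamma$ restricts to zero on $O'$.

The set $O'$ is paved by the $Z_\delta$ with $\delta\not\hge\gamma$, and the
corresponding $e_\delta$ restrict to a basis of $H^*(O')$. Thus only partitions
$\delta\hge\gamma$ occur in $Ue_\gamma$. They have the same deficit as $\gamma$
because $U$ preserves cohomological degree.
\end{proof}

For an order ideal $\I$ of $\Def(k)$, put
\[
 V(\I)=\Bigl(\bigoplus_{s\ge0}H^{2k}(X_s)\Bigr)\Big/
 \operatorname{span}\{e_\delta:\delta\in\Def(k)\setminus\I\}.
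\]
This space is graded by $s$ and has basis $\{e_\gamma:\gamma\in\I\}$. By
Lemma~\ref{lem:support}, $U$ acts on it. For $\I=P(M,k)$, its component of
degree $s$ is $H^{2k}(X_s^M)$.

\subsection{Products of Power Sums}

For a vector bundle $E$ and $j\ge1$, let $\pi_j(E)$ be the sum of the $j$th
powers of its Chern roots.

\begin{lemma}\label{lem:moved}
Let $k_1,\ldots,k_r$ be positive integers with sum $k$, and let
$k+r\le s_0\le s$. Then in $H^{2k}(X_s)$,
\[
 \pi_{k_1}(B)\cdots\pi_{k_r}(B)\in U^{s-s_0}H^{2k}(X_{s_0}).
\]
\end{lemma}
\begin{proof}
The Jucys--Murphy elements $L_i=\sum_{h<i}(h\ i)$ commute, and their $j$th
elementary symmetric function is the sum of all permutations of degree
$j$~\cite{Juc}. Both statements pass to $G_s$. By (H3) and Newton's identities,
$\pi_j(B)$ corresponds to $(-1)^j\sum_iL_i^j$.

Every permutation occurring in $L_i^j$ is a product of $j$ transpositions that
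all involve $i$, so it moves at most $j+1$ points. Therefore every permutation
occurring in the product in the lemma moves at most $k+r\le s_0$ points. By
(H3), the product is a combination of classes $\mathfrak q_\lambda$ in which
$\lambda$ has at least $s-s_0$ parts equal to $1$. Now apply (H2).
\end{proof}

\begin{proposition}\label{prop:onto}
Let $\I\subseteq P(M,k)$ be an order ideal. If $s_0\le s$ and $s_0+s=M+k$, then
\[
 U^{s-s_0}:V(\I)_{s_0}\longrightarrow V(\I)_s
\]
is surjective.
\end{proposition}
\begin{proof}
Surjectivity passes to quotients, so we may take $\I=P(M,k)$. We may also
assume $s\le M$, since otherwise the target is zero. Put $a=M-s$, so that
$s_0=k+a$.

On $X_s^M$ the monomials of $\tau_M$ generate $B$. This gives an exact sequence
of vector bundles
\[
 0\longrightarrow K\longrightarrow\mathcal O^{\oplus M}\longrightarrow B
 \longrightarrow0,\qquad\operatorname{rank}K=a.
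\]
Hence $\pi_j(B)=-\pi_j(K)$ on $X_s^M$ for all $j\ge1$. The ring $H^*(X_s^M)$ is
a quotient of $H^*(X_s)$, so by (H3) it is generated by these classes. Each of
its elements is thus a symmetric polynomial in the $a$ Chern roots of $K$.

Symmetric polynomials in $a$ variables are spanned by products of at most $a$
power sums. Indeed, they are spanned by the monomial symmetric polynomials
$m_\lambda$ with $\ell(\lambda)\le a$, and the power sum product $p_\lambda$ is a
positive multiple of $m_\lambda$ plus terms $m_\rho$ with
$\ell(\rho)<\ell(\lambda)$.

It follows that $H^{2k}(X_s^M)$ is spanned by the restrictions of the products
$\pi_{k_1}(B)\cdots\pi_{k_r}(B)$ with $k_1+\cdots+k_r=k$ and $r\le a$. For these
products $k+r\le s_0$, so Lemma~\ref{lem:moved} finishes the proof.
\end{proof}

\subsection{Jordan Blocks}

If $\I$ is finite, then $V(\I)$ has a Jordan basis for $U$ consisting of
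homogeneous vectors. Each block $v,Uv,\ldots,U^dv$ occupies an interval
$[s_0,s_1]$ of degrees. The multiset of these intervals is determined by the
ranks of the powers of $U$ between graded components. We call them the
\emph{intervals of $\I$}.

\begin{theorem}\label{thm:HL}
Every interval $[s_0,s_1]$ of an order ideal $\I\subseteq P(M,k)$ satisfies
$s_0+s_1\le M+k$. If $\I=P(M,k)$, equality always holds. Consequently
\[
 U^{s'-s}:H^{2k}(X_s^M)\longrightarrow H^{2k}(X_{s'}^M)
\]
is an isomorphism whenever $0\le s\le s'$ and $s+s'=M+k$.
\end{theorem}
\begin{proof}
Suppose $s_0+s_1>M+k$. Then $M+k-s_1<s_0\le s_1$, and the last vector of the
block is not in the image of the component of degree $M+k-s_1$. This
contradicts Proposition~\ref{prop:onto}.

An element of $P(M,k)_s$ has $\area_M-\dinv=M+k-2s$. Summing block by block,
\begin{equation}\label{eq:blocks}
 \sum_{\gamma\in\I}\bigl(\area_M(\gamma)-\dinv(\gamma)\bigr)
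 =\sum_{[s_0,s_1]}(s_1-s_0+1)(M+k-s_0-s_1),
\end{equation}
where every term on the right is nonnegative. Take $\I=P(M,k)$ and sum over
$k$. The left side becomes zero by~\eqref{eq:means}, so every term on the right
vanishes. All blocks are then centered at $(M+k)/2$, which gives the last
assertion.
\end{proof}

The first part of the theorem does not use~\eqref{eq:means}. It gives a simple
test for a slice of a $q,t$-Catalan number to be symmetric.

\begin{corollary}\label{cor:ideal}
For every order ideal $\I\subseteq P(M,k)$, the polynomial $\Cat_{M,\I}(q,t)$ is
a sum of polynomials
\[
 q^it^j(q^d+q^{d-1}t+\cdots+t^d)\qquad\text{with }i\ge j.
\]
It is symmetric in $q$ and $t$ if and only if $\area_M$ and $\dinv$ have the
same sum over $\I$.
\end{corollary}
\begin{proof}
An interval $[s_0,s_1]$ contributes the displayed polynomial with $i=M-s_1$,
$j=s_0-k$ and $d=s_1-s_0$. By~\eqref{eq:blocks}, equality of the two sums forces
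$i=j$ for every interval. The converse is clear.
\end{proof}

\begin{remark}
In the classical case, the argument has derived the known symmetry and
unimodality from (H1)--(H3) and the zeta map. It uses neither Macdonald
polynomials nor the results of~\cite{Hai}.
\end{remark}

\section{Constructing the Chains}\label{sec:chains}

\subsection{Disjoint Chains and the Peck Property}

We use the following standard observation (compare~\cite{Sta}).

\begin{lemma}\label{lem:CB}
Let $Y_0,\ldots,Y_d$ be disjoint finite sets. Let $A_i$ be a matrix with rows
indexed by $Y_i$ and columns indexed by $Y_{i-1}$. Suppose that the rows of
$A_d\cdots A_1$ indexed by $Y\subseteq Y_d$ are linearly independent. Then there
are $|Y|$ pairwise disjoint sequences $(z_0,\ldots,z_d)$ with $z_i\in Y_i$,
$z_d\in Y$, and $A_i(z_i,z_{i-1})\ne0$ for $1\le i\le d$.
\end{lemma}
\begin{proof}
Some square submatrix of the product with row set $Y$ is invertible. By the
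Cauchy--Binet formula, there are subsets $Y_i'\subseteq Y_i$ of size $|Y|$, with
$Y_d'=Y$, such that each $Y_i'\times Y_{i-1}'$ submatrix of $A_i$ is invertible.
A nonzero term of its determinant gives a bijection $Y_{i-1}'\to Y_i'$ along
nonzero entries. Concatenate these bijections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peck}]
(a) If $s<0$, then $s'>M$ and both ranks are empty. Otherwise, apply
Lemma~\ref{lem:CB} to the matrices of $U$ on $V(P)$ between degrees $s$ and
$s'$. Their product is invertible by Theorem~\ref{thm:HL}. Their nonzero entries
correspond to covers by Lemma~\ref{lem:support}.

(b) Suppose $s<s'$ in (a). The first steps of the chains give an injection
$P_s\to P_{s+1}$ along covers, and the last steps give an injection
$P_{s'}\to P_{s'-1}$ along covers. So the rank numbers are symmetric and
unimodal.

Given $r\ge1$, choose $s\le s'$ with $s+s'=M+k$ and $s'-s\in\{r-1,r\}$. Take
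the $|P_s|$ chains from (a), and extend them downward and upward as far as
possible using the inverses of the injections just found. The resulting
disjoint chains contain every element of size at most $s$ or at least $s'$. A
union of $r$ antichains meets each chain at most $r$ times, so it has at most
\[
 r|P_s|+\sum_{s<j<s'}\bigl(|P_j|-|P_s|\bigr)=\sum_{j=s}^{s+r-1}|P_j|
\]
elements. This is at most the sum of the $r$ largest rank numbers.

(c) For each $k$ and each pair $s<s'$ with $s+s'=M+k$, let $\iota$ interchange
the two ends of each chain from (a). Let it fix the partitions whose area
equals their dinv.
\end{proof}

\subsection{Symmetric Chains and Global Chains}

We now add the partitions one at a time and follow the Jordan blocks.

\begin{lemma}\label{lem:grow}
Let $\I$ and $\I'=\I\sqcup\{\gamma\}$ be finite order ideals of $\Def(k)$, and
let $s=|\gamma|$. The intervals of $\I'$ are obtained from those of $\I$ either
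by adding $[s,s]$, or by replacing one interval $[s_0,s-1]$ with $[s_0,s]$.
\end{lemma}
\begin{proof}
Since $\gamma$ is maximal in $\I'$, we have $Ue_\gamma=0$ in $V(\I')$. Also
$V(\I)=V(\I')/\Q e_\gamma$. Choose a homogeneous Jordan basis of $V(\I')$, with
blocks $v_j,\ldots,U^{d_j}v_j$. Then $e_\gamma=\sum_jc_jU^{d_j}v_j$, where the
sum runs over some blocks ending in degree $s$ and all $c_j$ are nonzero.

Let $d$ be the least $d_j$ in this sum. Replace the generator of one block
attaining this minimum by $v=\sum_jc_jU^{d_j-d}v_j$. The result is another
homogeneous Jordan basis, in which $e_\gamma=U^dv$ is the last vector of a
block. Passing to the quotient deletes this vector and leaves the other blocks
unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scd}]
(a) List $P(M,k)$ as $\gamma^1\prec\gamma^2\prec\cdots$. Each
$\I_i=\{\gamma^1,\ldots,\gamma^i\}$ is an order ideal. By induction on $i$, we
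partition $\I_i$ into $\prec$-increasing sequences with consecutive sizes, whose
ranges of sizes are exactly the intervals of $\I_i$.

Apply Lemma~\ref{lem:grow} to $\I_{i-1}\subset\I_i$. If a new interval appears,
start a new sequence with $\gamma^i$. If an interval is lengthened, append
$\gamma^i$ to a sequence with that range of sizes. At the end, all sequences
are symmetric chains by Theorem~\ref{thm:HL}.

(b) For distinct partitions, put $\gamma\prec\delta$ if the highest cell $c$ in
their symmetric difference belongs to $\delta$. This is a total order. It
extends $\hle$, because $\gamma\prec\delta$ gives $N_c(\gamma)<N_c(\delta)$ and
so rules out $\delta\hle\gamma$. The partitions in any $\tau_M$ form a finite
initial segment for $\prec$, and these segments exhaust all partitions.

Run the procedure from (a) on the whole of $\Def(k)$ in this order. It only
starts sequences and appends terms, so it partitions $\Def(k)$ into sequences.
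For each $M$ there is a stage at which exactly the elements of $P(M,k)$ have
been used. At that stage every sequence started so far is a symmetric chain for
$M$. Since $M$ is arbitrary, every sequence is infinite.

It remains to index the sequences. By (H1) and (H2), the number of partitions
with deficit $k$ and dinv $b$ equals the number of partitions of $k+b$ with
exactly $b$ parts. This is the number of partitions of $k$ with at most $b$
parts. It also counts the sequences that start at dinv at most $b$. So the
sequences starting at dinv exactly $b$ can be indexed by the partitions $\mu$
of $k$ with $\ell(\mu)=b$.
\end{proof}

\begin{example}\label{ex:two}
Take $\sigma=1+\epsilon$ and $k=2$. The two global chains begin
\[
 \C_{(2)}:\ (111),(211),(221),(411),\ldots
 \qquad\qquad
 \C_{(11)}:\ (4),(41),\ldots
\]
Neither meets $\tau_5=(32)$. Inside $\tau_6=(321)$, the first has sizes $3,4,5$
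and the second is empty. Inside $\tau_7=(421)$, they have sizes $3,4,5,6$ and
$4,5$, both centered at $(7+2)/2$. Since $\nu(111)=(4)$, the chains are not
closed under $\nu$.
\end{example}

\subsection{Chains in Young's Lattice}

The last proof writes $U$ in the fixed point basis of equivariant cohomology,
where it only adds a cell.

\begin{proof}[Proof of Theorem~\ref{thm:young}]
Put $s=M-a$, $s_0=M-b$ and $k=M-a-b$. The partitions in question form the set
\[
 Y=\{\gamma\subseteq\tau_M:|\gamma|=s,\ \defc(\gamma)\le k\}.
\]
We may assume that $k\ge0$ and $a<b$. Choose one torus $T$ as in (H1) for all
sizes up to $M$, and write $H_T^*(\mathrm{pt})=\Q[u]$. The paving is
$T$-invariant. So $H_T^*(X_s^M)$ is a free $\Q[u]$-module on the equivariant
classes $\tilde e_\gamma$ of the cell closures, and its quotient by $u$ is
$H^*(X_s^M)$. The same holds for each $X_j$ with $j\le M$. The formula $g_*f^*$
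defines a $\Q[u]$-linear lift $\widetilde U$ of $U$.

\emph{Step 1.} We claim that for $0\le j\le k$, the map
\[
 H_T^{2j}(X_{s_0})\longrightarrow H_T^{2j}(X_s^M)
\]
given by $\widetilde U^{s-s_0}$ and restriction is surjective. Its
nonequivariant version is surjective: Proposition~\ref{prop:onto} gives a
surjection from $H^{2j}(X_{a+j})$, and this factors through $H^{2j}(X_{s_0})$
because $a+j\le s_0$. So every class in the target differs from a class in the
image by $u$ times a class of degree $2j-2$. The claim follows by induction on
$j$. In particular, $\tilde e_\gamma$ is in the image for every $\gamma\in Y$.

\emph{Step 2.} For an equivariant class $\alpha$, let $\alpha(\delta)\in\Q$ be
its restriction to the fixed point $\delta$, evaluated at $u=1$. The fixed
points of the nested Hilbert scheme are the pairs $\beta\subset\delta$ that
differ by one cell. The localization formula for the proper map $g$ gives
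\[
 (\widetilde U\alpha)(\delta)
 =\sum_{\beta\subset\delta,\ |\beta|=|\delta|-1}A(\delta,\beta)\,\alpha(\beta),
\]
where $A(\delta,\beta)$ is a ratio of products of tangent weights and does not
depend on $\alpha$. For $s_0<i\le s$, collect the numbers $A(\delta,\beta)$ with
$|\delta|=i$ in a matrix $A_i$, putting zero where $\beta\not\subset\delta$. Let
$W$ consist of the rows of $A_s\cdots A_{s_0+1}$ indexed by $Y$. By Step~1, each
vector $(\tilde e_\gamma(\delta))_{\delta\in Y}$ with $\gamma\in Y$ lies in the
column space of $W$.

\emph{Step 3.} By Lemma~\ref{lem:closed}, $\tilde e_\gamma(\delta)=0$ unless
$\delta\hge\gamma$. The number $\tilde e_\gamma(\gamma)$ is the product of the
weights normal to $Z_\gamma$, so it is nonzero. The $|Y|$ vectors from Step~2
are therefore linearly independent, and $W$ has full row rank.
Lemma~\ref{lem:CB} now gives the required chains.
\end{proof}

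\end{document}
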